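\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand\T{\mathcal{T}}
\newcommand\Cs{\mathcal{C}}
\newcommand\Lo{\mathcal{L}}
\newcommand\Zs{\mathcal{Z}}
\newcommand\sH{\mathsf{H}}
\newcommand\sD{\mathsf{D}}
\newcommand\sM{\mathsf{M}}
\newcommand\sE{\mathsf{E}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp limits on critical magnon transport through junctions of arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how junction geometry controls magnon transport between two ferromagnets, to all orders in the tunneling coupling and for any pattern of bonds across a flat interface.
Within spin-wave theory, we prove that the low-frequency transmittance is fixed by the conductance of a static resistor network, up to absolute constants and a logarithm that cannot be removed.
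We also derive a sum rule with an optimal constant.
For every geometry, it forbids the $h^{-1/2}$ and $h^{-1}$ divergences of the spin conductance that perturbation theory gives for linear and planar junctions in a weak effective Zeeman field $h$.
The correct critical laws for these two junctions are $h^{-1/2}|\ln h|^{-2}$ and $|\ln h|$.
A divergence $h^{-1/2}|\ln h|^{-a}$ occurs in some junction if and only if $a>1$.
It follows that spin relaxation slows down critically in every geometry.
The classical magnonic Lorenz number, averaged over the logarithm of temperature, is confined at low temperature to the interval $[3/2,2]$, and every value in this interval occurs.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms allow particle and heat currents to be measured between two clean reservoirs joined by a contact of chosen shape~\cite{Brantut}.
Atoms in optical lattices also realize Heisenberg magnets whose spin dynamics can be observed directly~\cite{Fukuhara,Jepsen}.
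Together, these techniques make it possible to ask how the shape of a contact affects the spin and heat carried by magnons.

Sekino, Ominato, Tajima, Uchino, and Matsuo studied this question for two ferromagnetic insulators (FIs) in an effective Zeeman field $h$.
For a magnetic quantum point contact (MQPC), they found that the spin conductance $L_{11}$ diverges as $|\ln h|$ at the magnonic critical point $h=0$~\cite{SekinoPRL}.
For a magnetic linear junction (MLJ), they obtained $L_{11}\sim h^{-1/2}$, a classical Lorenz number $3/2$, and a single field-independent decay time for spin and heat~\cite{Sekino}.
The same approach gives $L_{11}\sim h^{-1}$ and a Lorenz number $1$ for the magnetic planar junction (MPJ)~\cite{Nakata,Sekino}.
These results concern three geometries and are of leading order in the tunneling coupling.
They do not show whether the divergences survive higher orders, or which behaviors other junctions can have.

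In this paper, we answer both questions within the spin-wave approximation (SWA) used in those works.
Our first main result, Eq.~\eqref{eq:main}, bounds the transmittance of an arbitrary junction from both sides by a static quantity.
Our second, Eq.~\eqref{eq:sumrule}, is a sum rule that limits the critical enhancement.
We prove a converse by constructing junctions with any regular transmittance allowed by the sum rule.
The laws of Ref.~\cite{Sekino} for the MLJ and MPJ turn out to describe an intermediate regime, and we obtain the laws that replace them at the critical point.

Several of our tools have precedents.
Tunneling has been summed to all orders for a bosonic point contact~\cite{Uchino}.
Perfect low-energy transmission of Nambu-Goldstone modes through a uniform barrier is known as anomalous tunneling~\cite{Kagan,Watabe,Kato}, and it explains our formula for the MPJ.
The sign structure of the Green's function on a flat screen was used by Ha-Duong and by Chandler-Wilde and Hewett to prove coercivity of acoustic integral operators~\cite{HaDuong,CWH}.
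We use its lattice version, together with a splitting argument due to Cwikel~\cite{Cwikel}.
Our sum rule adapts the forward dispersion relations of continuum scattering theory~\cite{Khuri,Gustafsson,Norris} to the lattice.

Section~\ref{sec:model} defines the junction and its resistor network.
Section~\ref{sec:transport} presents the results on stationary transport, Sec.~\ref{sec:relax} applies them to relaxation, and Sec.~\ref{sec:summary} collects the conclusions.
The proofs are in the appendices.
Our units are $\hbar=k_B=J\mathcal S=1$, where $J$ is the bulk exchange coupling and $\mathcal S$ the spin.
We write $f\lesssim g$ if $f$ is at most a constant times $g$, and $f\asymp g$ if also $g\lesssim f$.
Constants are absolute unless stated otherwise.

\section{\label{sec:model}Model}

We label the sites of a cubic lattice by $(x,\rho)$ with $\rho=(y,z)\in\mathbb Z^2$.
The left FI occupies $x\le0$ and the right FI occupies $x\ge1$.
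They are joined by bonds at an arbitrary set $\Gamma\subset\mathbb Z^2$ of $N$ positions:
\begin{equation}
\hat{\mathcal H}=-J\sum_{\text{bulk bonds}}\hat{\bm s}\cdot\hat{\bm s}'
-J\sum_{\rho\in\Gamma}w_\rho\,\hat{\bm s}_{(0,\rho)}\cdot\hat{\bm s}_{(1,\rho)},
\qquad 0<w_\rho\le1 .
\end{equation}
The relative couplings $w_\rho$ may differ from bond to bond.
We define $r_\rho=1/w_\rho-1\ge0$ and $W=\sum_\rho w_\rho$, and we regard $w$ and $r$ as diagonal matrices on $\Gamma$.
The MQPC, MLJ, and MPJ are a point, a line, and the whole plane, with uniform $w=J_{\rm T}/J$.

All general bounds below are proved for finite $\Gamma$, with constants independent of $\Gamma$.
They therefore hold per bond for an \emph{extended junction}, by which we mean a limit $N\to\infty$ along which the transmittance per bond converges weakly.
This limit is taken before $h\to0$ or $T\to0$.
For the MLJ and MPJ we use translation invariance directly, as in Ref.~\cite{Sekino}.

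\subsection{Spin-wave Hamiltonian}

In SWA, magnons are free bosons with the one-particle Hamiltonian
\begin{equation}\label{eq:H}
\sH=\sH_0+\sD^\dagger w\sD,\qquad (\sD\psi)_\rho=\psi_{(0,\rho)}-\psi_{(1,\rho)} .
\end{equation}
Here $\sH_0$ is the graph Laplacian of the two disconnected half-spaces.
Equation~\eqref{eq:H} includes the $\hat s^z\hat s^z$ part of the tunneling term, and it is the exact Hamiltonian of the one-magnon sector.
Reservoir $\alpha={\rm L,R}$ has temperature $T_\alpha$ and an effective field $h_\alpha$ set by the population imbalance~\cite{Sekino}.
Its magnons of kinetic energy $\omega$ have occupation $n_\alpha(\omega)=1/[e^{(\omega+h_\alpha)/T_\alpha}-1]$.

\subsection{Screened conductance of the bond network}

Replace each bulk bond by a unit electrical conductance and each junction bond by a conductance $w_\rho$.
Connect every left site to a terminal at unit voltage, and every right site to ground, through a conductance $s>0$.
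The total current is
\begin{equation}\label{eq:C}
\Cs(s)=\min_\phi\Big\{\<\phi,(\sH_0+s)\phi\>+\sum_{\rho\in\Gamma}w_\rho[1-(\sD\phi)_\rho]^2\Big\}.
\end{equation}
We call $\Cs$ the screened conductance.
As a minimum of increasing affine functions, it is increasing and concave, and $\phi=0$ gives $\Cs\le W$.
Its logarithmic slope
\begin{equation}
\eta(s)=s\,\Cs'(s)/\Cs(s)
\end{equation}
therefore lies in $(0,1]$.

\section{\label{sec:transport}Magnon transport to all orders in tunneling}

The stationary spin and heat currents of the quadratic model have the Landauer form~\cite{Caroli}
\begin{equation}
I_{\rm S}=\int_0^\infty\! d\omega\,\T(\omega)(n_{\rm L}-n_{\rm R}),\qquad
I_{\rm H}=\int_0^\infty\! d\omega\,(\omega+h_{\rm L})\T(\omega)(n_{\rm L}-n_{\rm R}).
\end{equation}
Expansion in $\Delta h=h_{\rm R}-h_{\rm L}$ and $\Delta T=T_{\rm L}-T_{\rm R}$ gives the Onsager coefficients
\begin{equation}\label{eq:L}
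(L_{11},\,TL_{12},\,TL_{22})=\int_0^\infty\! d\omega\,
\frac{\T(\omega)\,\big(1,\ \omega+h,\ (\omega+h)^2\big)}{4T\sinh^2[(\omega+h)/2T]} .
\end{equation}

Let $q=(q_y,q_z)$ be the momentum along the interface, and write $\int_q=\int_{[-\pi,\pi]^2}d^2q/(2\pi)^2$.
For a complex frequency $\Omega$, define
\begin{equation}\label{eq:Z}
\epsilon(q)=4-2\cos q_y-2\cos q_z,\qquad
Z(q,\Omega)=\sqrt{1-\frac{4}{\Omega-\epsilon(q)}}\quad(\re Z\ge0).
\end{equation}
A function $F(q)$ also denotes the $N\times N$ matrix with entries $F(\rho-\rho')=\int_qF(q)e^{iq\cdot(\rho-\rho')}$, where $\rho,\rho'\in\Gamma$.
In particular, $|Z|$ is the matrix of the function $|Z(q)|$.
Summing the tunneling series gives (Appendix~\ref{app:exact})
\begin{equation}\label{eq:exact}
\T(\omega)=\frac1{2\pi}\Tr\big[B\,\sM B\,\sM^\dagger\big],\qquad
\sM=(r+Z)^{-1},\qquad B=\im Z,
\end{equation}
evaluated at $\Omega=\omega+i0$.
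Leading-order perturbation theory replaces $\sM$ by $w$.

Appendix~\ref{app:exact} also shows that $\T\le N/2\pi$, and that adding or strengthening a bond never lowers $\T(\omega)$ at any frequency.
Thus Rayleigh's monotonicity law for resistors holds for coherent magnons, in spite of interference between the bonds.

\subsection{Transmittance of an arbitrary junction}

For every $\Gamma$, all couplings $0<w_\rho\le1$, and every frequency $0<\omega\le1$, we prove in Appendices~\ref{app:static} and \ref{app:main} that
\begin{equation}\label{eq:main}
\boxed{\ \omega^{3/2}\Cs'(\omega)\ \lesssim\ \T(\omega)\ \lesssim\ \omega^{3/2}\Cs'(\omega)\,\ln\frac{e}{\eta(\omega)}\ }
\end{equation}
No regularity of $\Gamma$ is assumed, and no average over frequency is taken.
The scattering problem is thus reduced to a resistor network whose screening length is of the order of the magnon wavelength.
Section~\ref{sec:examples} shows that the MLJ attains the lower bound and the weakly coupled MPJ attains the upper bound, both with $\eta\to0$.

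The same proof confines all junctions to the window
\begin{equation}\label{eq:window}
\omega\sum_\rho w_\rho^2\ \lesssim\ \T(\omega)\ \lesssim\ \sqrt\omega\,W\qquad(0<\omega\le1).
\end{equation}
By Eq.~\eqref{eq:L}, the lower bound gives $L_{11}\gtrsim T\ln(1+T/h)\sum_\rho w_\rho^2$ for $h\le T\le1$.

For uniform $w$, Eqs.~\eqref{eq:main} and \eqref{eq:window} give $Nw^2\omega\lesssim Nw\sqrt\omega\,\eta\ln(e/\eta)\lesssim Nw\sqrt{\omega\eta}$.
Hence
\begin{equation}\label{eq:eta}
\eta(\omega)\gtrsim w^2\omega .
\end{equation}
The two sides of Eq.~\eqref{eq:main} then differ by at most a factor of order $\ln[e/(w^2\omega)]$, so $\Cs$ determines the critical exponent exactly.

\subsection{Sum rule and limits on the critical enhancement}

The upper edge of the window \eqref{eq:window} is the perturbative MLJ law $\T\propto\sqrt\omega$.
No junction can follow this edge down to $\omega=0$.
For every $\Gamma$, all $w_\rho<1$, and $0<\omega_0\le1$, we prove in Appendix~\ref{app:sum} that
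\begin{equation}\label{eq:sumrule}
\boxed{\ \int_0^{\omega_0}\frac{\T(\omega)}{\omega^{3/2}}\,d\omega\ \le\ \frac{1+\sqrt{\omega_0}/2}{2\pi}\sum_{\rho\in\Gamma}\frac{w_\rho}{1-w_\rho}\ }
\end{equation}
The constant $1/2\pi$ is optimal (Sec.~\ref{sec:examples}).
For all couplings up to $w_\rho=1$, the integral is also at most $6W/\pi$.

To convert this into a statement about $L_{11}$, we use $\sinh u\ge u$ in Eq.~\eqref{eq:L} and $\int_0^\infty h^{-1/2}(\omega+h)^{-2}dh=\pi/(2\omega^{3/2})$.
For $\omega>1$ we use $\T\le N/2\pi$.
The result is
\begin{equation}\label{eq:sumL}
\int_0^\infty\frac{L_{11}(h,T)}{\sqrt h}\,dh\le\frac72\,NT .
\end{equation}
Since $L_{11}$ decreases with $h$, the part of this integral between $0$ and $h$ is at least $2\sqrt h\,L_{11}(h,T)$.
Every finite or extended junction therefore satisfies
\begin{equation}\label{eq:nogo}
\lim_{h\to0}\sqrt h\,L_{11}/N=0 .
\end{equation}
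This excludes both $h^{-1/2}$ and $h^{-1}$ as critical laws, however weak the coupling is.

The sum rule has a converse.
Let $\lambda$ be a function on $(0,1]$ with $\lambda(1)=1$, such that $\lambda/\omega$ is nonincreasing and $\lambda/\sqrt\omega$ is nondecreasing.
These conditions say that its local exponent stays within the window \eqref{eq:window}.
For any fixed uniform coupling $w$,
\begin{equation}\label{eq:converse}
\text{some extended junction has }\ \T/N\asymp\lambda
\quad\Longleftrightarrow\quad\int_0^1\lambda(\omega)\,\omega^{-3/2}d\omega<\infty ,
\end{equation}
where the constants may depend on $\lambda$ and $w$.
Necessity is the sum rule.
For sufficiency, Appendix~\ref{app:cantor} constructs the junction by removing bonds from the MLJ in a Cantor pattern.

The choice $\lambda=\omega^d$ gives $L_{11}\sim h^{d-1}$ for every $1/2<d<1$.
The choice $\lambda=\sqrt\omega\,[1+\ln(1/\omega)/2a]^{-a}$, together with Eq.~\eqref{eq:sumL}, locates the threshold:
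\begin{equation}\label{eq:threshold}
L_{11}/N\asymp h^{-1/2}|\ln h|^{-a}\ \ (h\to0)\ \text{ is realizable if and only if }a>1 .
\end{equation}

\subsection{\label{sec:examples}Linear and planar junctions}

In the MLJ, $q_z$ is conserved.
A channel with transverse energy $\zeta\ll1$ is transmitted with probability (Appendix~\ref{app:exact})
\begin{equation}\label{eq:tline}
|t|^2\simeq\frac{\pi^2}{\pi^2+\ln^2(\Lambda/\zeta)},\qquad
\Lambda=32\exp\!\Big[\pi\Big(\frac{J}{J_{\rm T}}-\frac12\Big)\Big].
\end{equation}
This has the familiar form of low-energy scattering in two dimensions~\cite{Adhikari}.
Integration over $q_z$ gives
\begin{equation}\label{eq:Tline}
\T_{\rm MLJ}\simeq\frac{N\sqrt\omega}{2}\int_0^1\frac{du}{\pi^2+\ln^2\{\Lambda/[\omega(1-u^2)]\}}
\simeq\frac{N\sqrt\omega}{2\ln^2(\Lambda/\omega)} .
\end{equation}
As $h\to0$, Eq.~\eqref{eq:L} is dominated by $\omega\sim h$, where the logarithm varies slowly.
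The isothermal current at $h_{\rm L}=0$ equals $\int_0^{\Delta h}L_{11}\,dh$.
We thus obtain
\begin{equation}\label{eq:Lline}
L_{11}\simeq\frac{\pi NT}{4\sqrt h\,\ln^2(\Lambda/h)},\qquad
I_{\rm S}\simeq\frac{\pi NT\sqrt{\Delta h}}{2\ln^2(\Lambda/\Delta h)} .
\end{equation}
The power laws of Ref.~\cite{Sekino} are recovered when $\ln(32/h)\ll\pi J/J_{\rm T}$.
This range is exponentially wide at weak coupling, but the correction is sizable at moderate coupling.
For $J_{\rm T}/J=0.3$ and $\zeta=0.01$, Eq.~\eqref{eq:tline} gives $0.033$, against the leading-order value $w^2=0.09$.

In the MPJ, both components of $q$ are conserved.
Equation~\eqref{eq:exact} gives $|t|^2=(4-\zeta)/(4-\zeta+r^2\zeta)$ with $\zeta=\omega-\epsilon(q)$.
For $\omega\ll1$,
\begin{equation}\label{eq:Tplane}
\T_{\rm MPJ}\simeq\frac{N}{2\pi^2r^2}\ln\Big(1+\frac{r^2\omega}{4}\Big).
\end{equation}
Below $\omega\sim4/r^2$, this becomes $N\omega/8\pi^2$ for any coupling, which is anomalous tunneling~\cite{Kagan,Watabe,Kato}.
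The critical law is therefore $L_{11}\simeq(NT/8\pi^2)|\ln h|$, of the same form as for the MQPC.

These two junctions show that the general results are sharp.
For the MLJ, $\Cs\simeq\pi N/\ln(\Lambda/s)$, so that $\T\simeq\omega^{3/2}\Cs'/2\pi$ while $\eta\to0$.
For the MPJ, $\Cs\simeq N/(r+2/\sqrt s)$, so that $\T\simeq\pi^{-2}\omega^{3/2}\Cs'\ln(1/\eta)$ when $r^2\omega\gg1$.
The logarithm in Eq.~\eqref{eq:main} thus comes from magnons at grazing incidence.
Finally, for $w\to0$ at small fixed $\omega_0$, Eqs.~\eqref{eq:Tline} and \eqref{eq:Tplane} both give $\int_0^{\omega_0}\T\omega^{-3/2}d\omega\simeq Nw/2\pi$.
Both junctions saturate Eq.~\eqref{eq:sumrule}.

\subsection{Range of the magnonic Lorenz number}

The Lorenz number is $\Lo=K/(TL_{11})$, where $K=L_{22}-TL_{12}^2/L_{11}$ is the thermal conductance.
We now take $w$ uniform.
As $h\to0$, $K/N$ stays bounded while $L_{11}/N$ diverges.
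The magnonic Wiedemann-Franz law therefore fails in the quantum regime for every geometry.

In the classical limit $h/T\to\infty$, $\Lo$ depends only on $T$.
For an irregular junction it need not converge as $T\to0$, so we consider the average
\begin{equation}
\overline\Lo(T)=\frac{1}{\ln(1/T)}\int_T^1\Lo(T')\,\frac{dT'}{T'} .
\end{equation}
This has the same limit as $\Lo$ whenever the latter converges.
Appendix~\ref{app:lorenz} proves that
\begin{equation}\label{eq:lorenz}
\frac32-o(1)\le\overline\Lo(T)\le2+o(1)\qquad(T\to0),
\end{equation}
uniformly in $\Gamma$ at fixed $w$.
The Cantor junctions with $\lambda=\omega^d$ have $\overline\Lo\to1+d$, which covers $(3/2,2]$.
The MLJ attains the lower end.
Indeed, to first order in $1/\ln(\Lambda/T)$, Eq.~\eqref{eq:Tline} is a power law with exponent $1/2+2/\ln(\Lambda/T)$, so $\Lo\simeq3/2+2/\ln(\Lambda/T)$.
The perturbative value $1$ for the MPJ lies outside the allowed interval.
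By Eq.~\eqref{eq:Tplane}, it crosses over to $2$ below $T\sim4/r^2$.

\subsection{Range of validity}

The results are exact in the tunneling coupling, but they neglect magnon-magnon interactions, as does Ref.~\cite{Sekino}.
They are meant for $T\ll J$, and we make no claim about the interacting gas.
The proofs use identical reservoirs, a flat interface, and $w_\rho\le1$.
We treat the open surfaces of the FIs exactly, whereas Ref.~\cite{Sekino} uses bulk plane waves.
For this reason we compare functional forms with that work and not prefactors.

\section{\label{sec:relax}Relaxation dynamics in cold-atom experiments}

In isolated atomic systems, conductances are extracted from the decay of an initial imbalance~\cite{Brantut,Grenier}.
We adopt the quasistationary model of Ref.~\cite{Sekino}, in which each FI has $\mathcal N$ sites and remains thermal.
The biases $v=(\Delta h,\Delta T)^{\rm T}$ obey
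\begin{equation}
\chi\,\dot v=-2\mathsf L v,\qquad
\mathsf L=\begin{pmatrix}L_{11}&L_{12}\\L_{12}&L_{22}/T\end{pmatrix}.
\end{equation}
The susceptibility matrix $\chi$ is obtained from $\mathsf L$ by replacing $\T$ with the magnon density of states, which is $\mathcal N\sqrt\omega/4\pi^2$ at small $\omega$.
Thus $\chi_{11}\simeq\mathcal NT/(8\pi\sqrt h)$ as $h\to0$, and the other entries stay finite.

The two decay times are the extreme values of $v^{\rm T}\chi v/(2v^{\rm T}\mathsf Lv)$.
The trial vectors $(1,0)$ and $(0,1)$ give
\begin{equation}
\tau_{\rm slow}\ge\frac{\chi_{11}}{2L_{11}},\qquad
\tau_{\rm fast}\le\frac{T\chi_{22}}{2L_{22}} .
\end{equation}
Let $h\to0$ at fixed $T$, uniform $w$, and $\mathcal N/N$.
The first bound diverges by Eq.~\eqref{eq:nogo}, and the second stays finite by Eq.~\eqref{eq:window}.
Critical slowing down therefore occurs for every geometry.
No junction keeps a common decay time for spin and heat up to the critical point.

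For the MLJ, $\chi_{11}$ and $L_{11}$ diverge while the other entries stay finite, so both quadratic forms become asymptotically diagonal.
Equation~\eqref{eq:Lline} then gives the spin relaxation time
\begin{equation}
\tau_{\rm slow}\simeq\frac{\mathcal N}{4\pi^2N}\ln^2\frac{\Lambda}{h} .
\end{equation}
This replaces the constant decay time of Ref.~\cite{Sekino}.
It predicts that $\sqrt{\tau_{\rm slow}}$ is asymptotically linear in $\ln(1/h)$, with a slope independent of $J_{\rm T}$ and $T$.

\section{\label{sec:summary}Summary}

\begin{table}[h]
\caption{\label{tab}Transmittance as $\omega\to0$, spin conductance as $h\to0$, and classical Lorenz number as $T\to0$. For Cantor junctions, the last column gives the limit of $\overline\Lo$.}
\begin{tabular}{l|ccc|ccc}
\hline\hline
 &\multicolumn{3}{c|}{Leading order~\cite{SekinoPRL,Sekino,Nakata}}&\multicolumn{3}{c}{All orders}\\
Junction&$\T$&$L_{11}$&$\Lo$&$\T$&$L_{11}$&$\Lo$\\\hline
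MQPC&$\omega$&$|\ln h|$&$2$&$\omega$&$|\ln h|$&$2$\\
MLJ&$\sqrt\omega$&$h^{-1/2}$&$3/2$&$\sqrt\omega\,|\ln\omega|^{-2}$&$h^{-1/2}|\ln h|^{-2}$&$3/2$\\
MPJ&$1$&$h^{-1}$&$1$&$\omega$&$|\ln h|$&$2$\\
Cantor, $1/2<d<1$&&&&$\omega^d$&$h^{d-1}$&$1+d$\\
Cantor, $a>1$&&&&$\sqrt\omega\,|\ln\omega|^{-a}$&$h^{-1/2}|\ln h|^{-a}$&$3/2$\\
\hline\hline
\end{tabular}
\end{table}

We have treated magnon tunneling in SWA to all orders, for an arbitrary pattern of interface bonds.
A static screened conductance fixes the low-frequency transmittance up to constants and a sharp logarithm.
A sum rule decides which regular critical laws can occur, and Cantor junctions realize all of those it allows.
Table~\ref{tab} compares the outcome with perturbation theory.
Geometry can tune the critical exponent and the Lorenz number continuously, but it can neither produce an $h^{-1/2}$ divergence nor remove the slowing down of spin relaxation.

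\appendix

\section{\label{app:exact}Derivation of the exact transmittance}

\subsection{General junction}

Let $g=(\sH_0-\Omega)^{-1}$.
At fixed $q$, each FI is a half-infinite chain.
Write $\zeta=\Omega-\epsilon(q)=2-\xi-1/\xi$ with $|\xi|<1$.
The decaying solution is proportional to $\xi^{x}$, and it gives the surface element $\xi/(1-\xi)=(Z-1)/2$ of $g$.
Hence $\sD g\sD^\dagger=Z-1$, and the tunneling series sums to the $T$ matrix
\begin{equation}
\sD^\dagger(w^{-1}+\sD g\sD^\dagger)^{-1}\sD=\sD^\dagger\sM\sD .
\end{equation}
Its left-right block is $-\sM$, and the surface spectral function $2\im g$ of either FI is $B$.
The total transmission probability is therefore $\Tr[B\sM B\sM^\dagger]$, which proves Eq.~\eqref{eq:exact}.

At $\Omega=\omega+i0$, write $Z=A+iB$.
In the open channels, $0<\zeta<4$, we have $A=0$ and $B=\sqrt{4/\zeta-1}$.
In the closed channels, $A>0$ and $B=0$.
Thus $|Z|=A+B$.
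The matrix $A$ is positive definite, since a nonzero trigonometric polynomial cannot vanish on all closed channels.

For $\sigma\in\mathbb C^\Gamma$, let $\hat\sigma(q)=\sum_\rho\sigma_\rho e^{-iq\cdot\rho}$ and $\sE\sigma=\sqrt{B(q)}\,\hat\sigma(q)$.
Then $\sE$ maps into square-integrable functions on the open channels, and $\sE^\dagger\sE=B$.
With $Y=\sE(r+A)^{-1}\sE^\dagger\ge0$, we have $\sE\sM\sE^\dagger=Y(1+iY)^{-1}$.
Consequently,
\begin{equation}\label{eq:Y}
2\pi\T=\Tr\frac{Y^2}{1+Y^2},\qquad
\<e,Ye\>=\max_{\sigma\ne0}\frac{|\<e,\sE\sigma\>|^2}{\<\sigma,(r+A)\sigma\>}.
\end{equation}
The rank of $Y$ is at most $N$, so $\T\le N/2\pi$.
The maximum cannot decrease when $\Gamma$ grows or $r$ decreases.
By the min-max principle, neither can any eigenvalue of $Y$, which proves monotonicity.

For the estimates below, we use
\begin{equation}\label{eq:X}
X=\frac{Y}{1+Y}=\sE(r+|Z|)^{-1}\sE^\dagger,\qquad 0\le X\le1 .
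\end{equation}
Since $(1+u)^2/2\le1+u^2\le(1+u)^2$ for $u\ge0$,
\begin{equation}\label{eq:TX}
\Tr X^2\le2\pi\T\le2\Tr X^2 .
\end{equation}
We also note that $|Z(q)|\ge1$ when $\omega\le1$.

Finally, let $\varrho(u)=\int_q\delta(u-\epsilon(q))$.
In the variables $2\sin(q_y/2)$ and $2\sin(q_z/2)$, the level sets of $\epsilon$ are circles.
The Jacobian shows that $\varrho$ is smooth on $[0,2]$, with
\begin{equation}\label{eq:dos}
1\le4\pi\varrho(u)\le(1-u/4)^{-1/2}.
\end{equation}

\subsection{Linear junction}

For the MLJ, $Z$ acts at fixed $q_z$ as the number $Z_1=\int Z\,dq_y/2\pi$.
Let $G_0$ and $G_1$ be the on-site and nearest-neighbor elements of $(-\Delta-\zeta-i0)^{-1}$ on the square lattice, where now $\zeta=\omega-2+2\cos q_z$.
The method of images gives $Z_1=1+2(G_0+G_1)$, and the lattice equation gives $(4-\zeta)G_0-4G_1=1$.
Using the known expansion $4\pi G_0=\ln(32/\zeta)+i\pi+O(\zeta\ln\zeta)$~\cite{Economou}, we find
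\begin{equation}\label{eq:Z1}
Z_1=\frac12+\Big(4-\frac\zeta2\Big)G_0=\frac12+\frac1\pi\ln\frac{32}{\zeta}+i+O(\zeta\ln\zeta).
\end{equation}
Then $|t|^2=(\im Z_1)^2/|r+Z_1|^2$ yields Eq.~\eqref{eq:tline}.
Continuation to $\zeta=-s$ gives $\Cs=N/(r+Z_1)\simeq\pi N/\ln(\Lambda/s)$.

\section{\label{app:static}Properties of the static network}

Let $s=k^2\le1$, $Z_s=Z(\cdot,-s)$, and $\sM_s=(r+Z_s)^{-1}$.
Let $\bm1$ be the constant vector on $\Gamma$.
Minimizing Eq.~\eqref{eq:C} gives
\begin{equation}\label{eq:mu}
\Cs(s)=\sum_\rho\mu_\rho,\qquad\mu=\sM_s\bm1,\qquad\Cs'(s)=\<\mu,(-\partial_sZ_s)\mu\> .
\end{equation}
Here $\mu_\rho$ is the current through bond $\rho$.

\subsection{Positivity and a second-moment bound}

Let $\sH_{\rm R}$ be the Laplacian of the right half-space.
Put $U=(\sH_{\rm R}+2w+s)^{-1}$, where $w$ acts on the surface sites in $\Gamma$.
As the Green's function of a killed random walk, $U$ has nonnegative, exponentially decaying entries.
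The resolvent identity gives $\sM_s=w-2wUw$, so the off-diagonal entries of $\sM_s$ are nonpositive.
We write them as $-m_{\rho\rho'}$.

Let $f$ be a polynomial on $\mathbb Z^2$ with $(-\Delta+s)f\ge0$, extended independently of $x$.
Then $(\sH_{\rm R}+2w+s)f\ge2wf$.
Applying $U$ gives $f\ge2Uwf$, that is, $\sM_sf\ge0$ at every bond.
We apply this to $f=1$ and to $f(\rho')=4/s+|\rho'-\rho|^2$, and obtain
\begin{equation}\label{eq:moment}
\mu_\rho\ge0,\qquad k^2\sum_{\rho'\ne\rho}m_{\rho\rho'}|\rho-\rho'|^2\le4\mu_\rho .
\end{equation}
Since $\sM_s$ is symmetric with row sums $\mu_\rho$, every vector $f$ satisfies
\begin{equation}\label{eq:form}
\<f,\sM_sf\>=\sum_\rho\mu_\rho|f_\rho|^2+\frac12\sum_{\rho\ne\rho'}m_{\rho\rho'}|f_\rho-f_{\rho'}|^2 .
\end{equation}

\subsection{Coarse graining}

Let $p_t$ be the kernel of $e^{t\Delta}$ on $\mathbb Z^3$.
The method of images gives
\begin{equation}
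Z_s(\rho)=\delta_{\rho,0}+2\int_0^\infty dt\,e^{-st}\,[p_t(0,\rho)+p_t(1,\rho)] .
\end{equation}
We use two standard heat-kernel bounds~\cite{Barlow}.
For some $c>0$, $p_t(\bm x)\lesssim(1+t)^{-3/2}e^{-c|\bm x|^2/(t+|\bm x|)}$.
Also, $p_t(\bm x)\gtrsim t^{-3/2}$ for $t\ge1+|\bm x|^2$.
Integration over $t$ gives, for some $c'>0$,
\begin{align}
&0<Z_s(\rho)\lesssim(1+|\rho|)^{-1},&&0<-\partial_sZ_s(\rho)\lesssim k^{-1}e^{-c'k|\rho|},\label{eq:kerup}\\
&Z_s(\rho)\gtrsim k,&&-\partial_sZ_s(\rho)\gtrsim k^{-1}\qquad\text{for }k|\rho|\le12 .\label{eq:kerlow}
\end{align}

Tile $\mathbb Z^2$ by squares $Q$ of side $\ell=\lceil2\pi/k\rceil$.
Their diameter is less than $12/k$.
Put $\mu(Q)=\sum_{\rho\in Q\cap\Gamma}\mu_\rho$.
All terms in $(r+Z_s)\mu=\bm1$ are nonnegative, so Eq.~\eqref{eq:kerlow} gives $k\mu(Q)\lesssim1$.
Inserting Eqs.~\eqref{eq:kerup} and \eqref{eq:kerlow} into Eq.~\eqref{eq:mu}, and using $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$, gives
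\begin{equation}\label{eq:boxes}
k^3\Cs'(s)\asymp k^2\sum_Q\mu(Q)^2 .
\end{equation}

Define $\Phi(\rho)=k^2(1+k|\rho|)^{-6}$ and the smoothed current $\nu=\Phi*\mu$ on $\mathbb Z^2$.
For $\rho\in Q$, we have $\nu_\rho\asymp k^2\sum_{Q'}\mu(Q')[1+k\,{\rm dist}(Q,Q')]^{-6}$.
The term $Q'=Q$ bounds $\nu$ from below, and Young's convolution inequality bounds it from above.
Therefore
\begin{equation}\label{eq:nu}
0<\nu_\rho\le c_0k,\qquad\sum_\rho\nu_\rho\asymp\Cs(s),\qquad
\Sigma\equiv\sum_\rho\nu_\rho^2\asymp k^3\Cs'(s),
\end{equation}
with an absolute constant $c_0\ge1$.

\section{\label{app:main}Proof of the two-sided estimate}

In this appendix, $\omega=s=k^2\le1$.

\subsection{Lower bounds}

Let $\rho_Q$ be the center of $Q$.
Define $e_Q(q)=\ell\,e^{-iq\cdot\rho_Q}$ for $|q_y|,|q_z|\le\pi/\ell$, and $e_Q=0$ elsewhere.
These functions are orthonormal.
On their support, $\epsilon\le\omega/2$ and $B\ge\sqrt3/k$.

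Let $\sigma\ge0$ be supported in $Q\cap\Gamma$.
Because $B$ is even in $q_y$ and in $q_z$, the phase in $\<e_Q,\sE\sigma\>$ may be replaced by $\cos[q_y(y-y_Q)]\cos[q_z(z-z_Q)]$.
Each cosine is nonnegative on the support and has mean at least $2/\pi$.
Thus $\<e_Q,\sE\sigma\>\gtrsim\sqrt k\,\|\sigma\|_1$.

Next, $|Z|\le\sqrt3\,Z_s$ where $\epsilon\ge2\omega$.
On the remaining momenta, Eq.~\eqref{eq:dos} gives $\int_{\epsilon<2\omega}|Z|\lesssim k$.
With Eq.~\eqref{eq:kerlow}, this shows
\begin{equation}
\<\sigma,|Z|\sigma\>\lesssim\<\sigma,Z_s\sigma\>+k\|\sigma\|_1^2\lesssim\<\sigma,Z_s\sigma\>.
\end{equation}
The variational formula in Eq.~\eqref{eq:Y} holds for $X$ with $|Z|$ in place of $A$.
Moreover, $\Tr X^2\ge\sum_Q\<e_Q,Xe_Q\>^2$.
For any nonzero $\sigma_Q\ge0$ supported in the occupied squares, we conclude that
\begin{equation}\label{eq:trial}
\T\gtrsim k^2\sum_Q\left[\frac{\|\sigma_Q\|_1^2}{\<\sigma_Q,(r+Z_s)\sigma_Q\>}\right]^2 .
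\end{equation}

First let $\sigma_Q$ be the restriction of $\mu$ to $Q$.
By positivity, the denominator is at most $\<\sigma_Q,(r+Z_s)\mu\>=\mu(Q)$.
Hence $\T\gtrsim k^2\sum_Q\mu(Q)^2$.
By Eq.~\eqref{eq:boxes}, this is the lower bound in Eq.~\eqref{eq:main}.

Next let $\sigma_Q$ be the restriction of $w$ to $Q$, with sum $W_Q$.
Splitting the sum at distance $\sqrt{W_Q}$ gives $\sum_{\rho'\in Q}w_{\rho'}/(1+|\rho-\rho'|)\lesssim1+\sqrt{W_Q}$.
Since $r_\rho w_\rho\le1$, the denominator is $\lesssim W_Q(1+\sqrt{W_Q})$.
Each term of the sum in Eq.~\eqref{eq:trial} is then $\gtrsim\min(W_Q,W_Q^2)\ge\sum_{\rho\in Q}w_\rho^2$.
This proves the lower bound in Eq.~\eqref{eq:window}.

\subsection{Upper bounds}

We have $|\epsilon-\omega|\le\epsilon+\omega$ and $4+\epsilon-\omega\ge\frac35(4+\epsilon+\omega)$.
Thus $|Z|\ge Z_s/2$, and $X\le2\sE\sM_s\sE^\dagger$.

The vector $\sE^\dagger e$ is the restriction to $\Gamma$ of $f_\rho=\int_q\sqrt B\,e(q)e^{iq\cdot\rho}$, which contains only momenta $|q|\le2k$.
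Fix a smooth function that equals $1$ on the disk of radius $2$ and vanishes outside radius $3$.
Evaluate it at $q/k$, and let $\varphi$ be the inverse Fourier transform.
Then $f=\varphi*f$, and
\begin{equation}
|\varphi|\lesssim\Phi,\qquad|\varphi(\rho)-\varphi(\rho')|\lesssim k|\rho-\rho'|\,[\Phi(\rho)+\Phi(\rho')] .
\end{equation}
The second bound follows from the mean value theorem when $k|\rho-\rho'|\le1$, and from the first bound otherwise.
With $P=\Phi*|f|^2$, the Cauchy-Schwarz inequality gives
\begin{equation}
|f_\rho|^2\lesssim P_\rho,\qquad|f_\rho-f_{\rho'}|^2\lesssim k^2|\rho-\rho'|^2(P_\rho+P_{\rho'}).
\end{equation}
Equations~\eqref{eq:moment} and \eqref{eq:form} now give $\<f,\sM_sf\>\lesssim\sum_\rho\mu_\rho P_\rho=\sum_{\rho\in\mathbb Z^2}\nu_\rho|f_\rho|^2$.
In operator form,
\begin{equation}
X\lesssim V^\dagger V,\qquad V(\rho,q)=\sqrt{\nu_\rho B(q)}\,e^{iq\cdot\rho}.
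\end{equation}

Following Cwikel~\cite{Cwikel}, we split $V=V_1+V_2$, where $V_1$ keeps the entries with $\nu_\rho B(q)\le1$.
Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm.
From $V^\dagger V\le2V_1^\dagger V_1+2V_2^\dagger V_2$ and $0\le X\le1$, we get $\|X\|_2^2\lesssim\|X\|_2\|V_1V_1^\dagger\|_2+\|V_2\|_2^2$.
Therefore
\begin{equation}\label{eq:split}
\Tr X^2\lesssim\|V_1V_1^\dagger\|_2^2+\|V_2\|_2^2 .
\end{equation}
In the open channels, $\sqrt{3/\zeta}\le B\le2/\sqrt\zeta$ and $0<\zeta\le k^2$.
By Eq.~\eqref{eq:dos},
\begin{equation}
\|V_2\|_2^2\lesssim\sum_\rho\nu_\rho\int_0^{4\nu_\rho^2}\frac{d\zeta}{\sqrt\zeta}\lesssim\Sigma .
\end{equation}
For $\nu_{\rho'}\le\nu_\rho$, the $(\rho,\rho')$ entry of $V_1V_1^\dagger$ is $\sqrt{\nu_\rho\nu_{\rho'}}\int_{B\le1/\nu_\rho}B\,e^{iq\cdot(\rho-\rho')}$.
We bound $\nu_{\rho'}$ by $\nu_\rho$, extend the sum to all $\rho'$, and use Parseval's identity:
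\begin{equation}
\|V_1V_1^\dagger\|_2^2\le2\sum_\rho\nu_\rho^2\int_{B\le1/\nu_\rho}B^2
\lesssim\sum_\rho\nu_\rho^2\int_{3\nu_\rho^2\le\zeta\le k^2}\frac{d\zeta}{\zeta}.
\end{equation}
We insert these bounds into Eq.~\eqref{eq:split} and apply Jensen's inequality with weights $\nu_\rho^2/\Sigma$:
\begin{equation}
\T\lesssim\sum_\rho\nu_\rho^2\ln\frac{ec_0k}{\nu_\rho}\le\Sigma\ln\frac{ec_0k\sum_\rho\nu_\rho}{\Sigma}.
\end{equation}
By Eq.~\eqref{eq:nu}, the argument of the last logarithm is $\lesssim1/\eta$.
Since $\eta\le1$, this proves the upper bound in Eq.~\eqref{eq:main}.
That bound equals $\sqrt\omega\,\Cs\,\eta\ln(e/\eta)\le\sqrt\omega\,W$, which completes the proof of Eq.~\eqref{eq:window}.

\section{\label{app:sum}Proof of the sum rule}

Assume that all $r_\rho>0$, and put $R=\sum_\rho1/r_\rho=\sum_\rho w_\rho/(1-w_\rho)$.
Suppose that a matrix $\tilde Z$ has a nonnegative Hermitian part.
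Then $(1+r^{-1/2}\tilde Zr^{-1/2})^{-1}$ has norm at most $1$ and a nonnegative Hermitian part.
For any vector $u$ with $|u_\rho|=1$, it follows that
\begin{equation}\label{eq:accretive}
|\<u,(r+\tilde Z)^{-1}u\>|\le R,\qquad\re\<u,(r+\tilde Z)^{-1}u\>\ge0 .
\end{equation}

Define the forward amplitude $F(q,\Omega)=\sum_{\rho\rho'}e^{-iq\cdot(\rho-\rho')}\sM_{\rho\rho'}(\Omega)$.
The identity $\sM-\sM^\dagger=-2i\sM B\sM^\dagger$ and Eq.~\eqref{eq:accretive} give the optical theorem
\begin{equation}\label{eq:optical}
2\pi\T(\omega)=\int_qB(q)\,[-\im F(q,\omega+i0)],\qquad0\le-\im F\le R .
\end{equation}

\subsection{Analyticity at fixed direction}

Fix $\bm n\in\mathbb R^2$ with $|\bm n|<1$.
Let $k_n$ be the largest $k\le\sqrt{\omega_0}$ for which $|\bm n|\sinh k\le k$.
Consider $F_n(k)=F(k\bm n,k^2)$ for $k=k_1+ik_2$ in the half-disk $|k|\le k_n$, $k_2>0$.

We first show that $\zeta=k^2-\epsilon(q+k\bm n)$ avoids $[0,\infty)$ for all real $q$.
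Put $p=q+k_1\bm n$ and $\theta=k_2\bm n$.
By convexity of $\sinh$,
\begin{equation}\label{eq:sinh}
\sum_{j=y,z}\sinh^2\theta_j\le|\bm n|^2\sinh^2k_2\le k_2^2 .
\end{equation}
If $\zeta$ is real, then $k_1k_2=\sum_j\sin p_j\sinh\theta_j$.
The Cauchy-Schwarz inequality then gives $k_1^2\le\sum_j\sin^2p_j\le\epsilon(p)$.
Hence
\begin{equation}
\zeta=k_1^2-k_2^2-\epsilon(p)+2\sum_j\cos p_j(\cosh\theta_j-1)\le-k_2^2+2\sum_j(\cosh\theta_j-1)<0 .
\end{equation}
The last step uses Eq.~\eqref{eq:sinh} and the inequality $2(\cosh u-1)<\sinh^2u$ for $u\ne0$.

It follows that $Z(q+k\bm n,k^2)$ is analytic and has a positive real part.
The same is true when $\bm n$ is replaced by $t\bm n$ with $0\le t\le1$.
We may therefore shift the periodic $q$ contour:
\begin{equation}
e^{-ik\bm n\cdot(\rho-\rho')}Z(\rho-\rho')=\int_qZ(q+k\bm n,k^2)\,e^{iq\cdot(\rho-\rho')}\equiv\tilde Z_{\rho\rho'} .
\end{equation}
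The matrix $\tilde Z$ has a nonnegative Hermitian part, and $F_n=\<\bm1,(r+\tilde Z)^{-1}\bm1\>$.
By Eq.~\eqref{eq:accretive}, $F_n$ is analytic and $0\le\re F_n\le R$ in the half-disk.

The square-root singularity of $Z$ is uniformly integrable by Eq.~\eqref{eq:dos}.
Thus $F_n$ extends continuously to real $k\ne0$, where $F_n(-k)=F_n(k)^*$.
Cauchy's theorem for $F_n/k$ on the half-annulus $\delta<|k|<k_n$ gives
\begin{equation}\label{eq:cauchy}
\int_\delta^{k_n}\frac{-\im F_n(k)}{k}\,dk=\frac12\int_0^\pi d\vartheta\,\re\big[F_n(k_ne^{i\vartheta})-F_n(\delta e^{i\vartheta})\big]\le\frac\pi2R .
\end{equation}
The integrand on the left is nonnegative, so we may let $\delta\to0$.

\subsection{Integration over directions}

Now let $k=\sqrt\omega$ be real, so that $\omega^{-3/2}d\omega=2k^{-2}dk$.
We divide the integral in Eq.~\eqref{eq:optical} at $|q|=q_0\equiv k^2/\sinh k$.

For $|q|\le q_0$, write $q=k\bm n$.
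Then $k\le k_n$, and $\epsilon(q)\le|q|^2$ gives $B\le2/(k\sqrt{1-|\bm n|^2})$.
By Eq.~\eqref{eq:cauchy}, this region contributes at most
\begin{equation}
\frac1\pi\int_{|\bm n|<1}\frac{d^2n}{(2\pi)^2}\,\frac{2}{\sqrt{1-|\bm n|^2}}\,\frac{\pi R}{2}=\frac{R}{2\pi}
\end{equation}
to the left side of Eq.~\eqref{eq:sumrule}.

For $|q|>q_0$, we use $k^2-k^4/3\le q_0^2\le k^2$.
Since $\epsilon$ increases along rays, $\epsilon(q)\ge q_0^2-q_0^4/12\ge k^2-5k^4/12$.
By Eq.~\eqref{eq:dos}, the integral of $B$ over this region is at most
\begin{equation}
\frac{1}{2\sqrt3\,\pi}\int_0^{5k^4/12}\frac{2\,d\zeta}{\sqrt\zeta}=\frac{\sqrt5}{3\pi}k^2<\frac{k^2}4 .
\end{equation}
Because $-\im F\le R$, the region contributes at most $R\sqrt{\omega_0}/4\pi$.
Adding the two parts proves Eq.~\eqref{eq:sumrule}.

To include couplings up to $w_\rho=1$, note that $|Z|\ge1$ implies $r+1+|Z|\le2(r+|Z|)$.
Equations~\eqref{eq:X} and \eqref{eq:TX} then give $\T[r]\le8\T[r+1]$ for $\omega\le1$.
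Since $\sum_\rho1/(r_\rho+1)=W$, Eq.~\eqref{eq:sumrule} applied to $r+1$ yields the bound $6W/\pi$.

\section{\label{app:cantor}Construction of Cantor junctions}

Let $\lambda$ satisfy the monotonicity conditions and the integral condition in Eq.~\eqref{eq:converse}.
Constants in this appendix may depend on $\lambda$ and $w$.
The function $b(t)=t^2\lambda(t^{-2})$, defined for $t\ge1$, obeys
\begin{equation}\label{eq:b}
b(1)=1,\qquad b(t)\le b(2t)\le2b(t),\qquad\sum_{j\ge0}2^{-j}b(2^j)<\infty .
\end{equation}
We can therefore choose a set $\mathcal J$ of nonnegative integers with $|\mathcal J\cap[0,i)|=\lfloor\log_2b(2^i)\rfloor$ for all $i$.
Place bonds at
\begin{equation}
\Gamma_m=\Big\{\Big(0,\sum_{j\in\mathcal J,\,j<m}a_j2^j\Big):a_j\in\{0,1\}\Big\}.
\end{equation}
For $i\le m$, a dyadic interval of length $2^i$ is either empty or contains between $b(2^i)/2$ and $b(2^i)$ bonds.
Every interval of length $t\ge1$ thus contains $\lesssim b(t)$ bonds.
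We now take $2^{-m}\le k\le1$.

For the lower bound, let $\sigma_Q=1$ on the $N_Q$ bonds in $Q$.
By Eqs.~\eqref{eq:kerup} and \eqref{eq:b}, the row sums of $r+Z_s$ are bounded uniformly in $m$ and $k$.
Equation~\eqref{eq:trial} then gives $\T\gtrsim k^2\sum_QN_Q^2$.
A dyadic interval with length in $(1/2k,1/k]$ meets at most two squares.
Hence $\sum_QN_Q^2\gtrsim Nb(1/k)$.

For the upper bound, $|Z|\ge1$ gives $X\le\sE\sE^\dagger$, so that $\T\lesssim\sum_{\rho,\rho'}|B(\rho-\rho')|^2$.
Along the line, $B(0,z)$ is the Fourier transform in $q_z$ of $\im Z_1=\pi(4-\zeta/2)\varrho(\zeta)$; see Eq.~\eqref{eq:Z1}.
This function of $q_z$ has uniformly bounded variation and a support of length $\lesssim k$.
Thus $|B(0,z)|\lesssim k/(1+k|z|)$, and
\begin{equation}
\T\lesssim Nk^2\sum_{j\ge0}4^{-j}b(2^j/k)\lesssim Nk^2b(1/k).
\end{equation}
Together, the two bounds give $\T\asymp N\lambda(\omega)$ for $4^{-m}\le\omega\le1$, uniformly in $m$.
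Since $\T/N$ is bounded, it converges weakly along a subsequence $m\to\infty$.
The limit is the extended junction required in Eq.~\eqref{eq:converse}.

\section{\label{app:lorenz}Lorenz number in the classical regime}

Constants in this appendix may depend on $w$.
Put $\beta=1/T\ge1$ and $\Zs(\beta)=N^{-1}\int\T e^{-\beta\omega}d\omega$.
Let $\<\cdot\>_\beta$ denote the average with this weight.
For $h/T\to\infty$, Eq.~\eqref{eq:L} gives $\Lo=\beta^2\partial_\beta^2\ln\Zs$.
Equation~\eqref{eq:window} and $\T\le N/2\pi$ imply
\begin{equation}\label{eq:Zwindow}
\beta^{-2}\lesssim\Zs(\beta)\lesssim\beta^{-3/2}.
\end{equation}
The magnon band ends at $\omega=12$, so $\<\omega\>_1$ is bounded.
Integration by parts gives
\begin{equation}\label{eq:parts}
\overline\Lo\,\ln\beta=-\ln\Zs(\beta)-\beta\<\omega\>_\beta+O(1).
\end{equation}

It remains to bound $\beta\<\omega\>_\beta$.
Jensen's inequality gives $e^{\beta\<\omega\>_\beta/2}\le\Zs(\beta/2)/\Zs(\beta)$.
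We divide the integral for $\Zs(\beta/2)$ into three ranges.
The range $\omega<T$ contributes at most $\sqrt e\,\Zs(\beta)$.
The range $\omega>1$ contributes $\lesssim e^{-\beta/2}\lesssim\Zs(\beta)$.
For $T\le\omega\le1$, the concavity of $\Cs$ and Eqs.~\eqref{eq:main} and \eqref{eq:eta} give $\T\lesssim\omega^{3/2}\Cs'(T)\ln(e\beta)$.
This range thus contributes $\lesssim N^{-1}T^{5/2}\Cs'(T)\ln(e\beta)$.
On the other hand, the lower bound in Eq.~\eqref{eq:main}, applied for $\omega<T$, gives $\Zs(\beta)\gtrsim N^{-1}T^{5/2}\Cs'(T)$.

Altogether, $\Zs(\beta/2)\lesssim\ln(e\beta)\,\Zs(\beta)$, and so $\beta\<\omega\>_\beta\le2\ln\ln(e\beta)+O(1)$.
Equation~\eqref{eq:parts} becomes
\begin{equation}
\overline\Lo=-\frac{\ln\Zs(\beta)}{\ln\beta}+O\Big(\frac{\ln\ln\beta}{\ln\beta}\Big).
\end{equation}
With Eq.~\eqref{eq:Zwindow}, this proves Eq.~\eqref{eq:lorenz}.
If $\T/N\asymp\omega^d$, then $\Zs\asymp\beta^{-1-d}$ and $\overline\Lo\to1+d$.

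\end{document}
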